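\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\MCS}{\textsc{Multistage Cutting Stock}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\SUBEXP}{\mathrm{SUBEXP}}

\title{Tight Tower Bounds for High-Multiplicity\\ Multistage Cutting Stock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-dimensional \MCS, stock rolls are cut in $k$ successive stages into items of $d$ types, whose multiplicities are given in binary.
The case $k=1$ is high-multiplicity \textsc{Bin Packing}.
Goemans and Rothvoss~[SODA'14] solved it in polynomial time for constant $d$, and Koana and Kumabe recently proved it fixed-parameter tractable.
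To our knowledge, the complexity for few item types was open for every $k\ge2$.

We determine it for all $k$.
An instance $I$ can be solved in time $\exp_{k+1}(O(d))\cdot|I|^{O(1)}$, where $\exp_{k+1}$ is the $(k+1)$-fold exponential and both hidden constants are absolute.
For no fixed $k$ can $O(d)$ be replaced by $o(d)$, unless $\NP\subseteq\SUBEXP$.
With $49$ item types, the problem is NP-hard and has no algorithm with runtime $f(k)\cdot|I|^{O(1)}$ for elementary $f$, unless $\mathrm P=\NP$.

The lower bounds come from a self-reduction that trades one more stage for an exponential decrease in the number of item types.
The algorithm optimizes over nested integer hulls with polylogarithmically many sign tests on the objective.
\end{abstract}

\section{Introduction}
Wide rolls of paper or steel often cannot be cut to their ordered widths by a single machine, so they are first cut into intermediate rolls.

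\begin{definition}[\MCS]
The input consists of $d$ item types with sizes $s\in\ZZ_{>0}^d$ and multiplicities $a\in\ZZ_{\ge0}^d$, a number $m\in\ZZ_{>0}$, and $k$ stages.
Stage $j$ has a capacity $B_j\in\ZZ_{>0}$, a trim $t_j\in\ZZ_{\ge0}$ and a knife limit $\kappa_j\in\ZZ_{>0}$.

A \emph{$0$-roll} is an item, and its width is its size.
A \emph{$j$-roll} consists of at most $\kappa_j$ many $(j-1)$-rolls.
Its width is $t_j$ plus the sum of their widths, and must be at most $B_j$.
The question is whether there are at most $m$ many $k$-rolls that together contain exactly $a_i$ items of each type $i$.
\end{definition}

All numbers are written in binary, and $|I|$ is the length of the instance $I$.
The same problem arises when goods are packed into cartons, cartons onto pallets and pallets into containers, each with a tare and a weight limit.

Gilmore and Gomory studied cutting stock in one stage~\cite{GG61} and, for two and more dimensions, in several stages~\cite{GG65}.
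One-dimensional multistage models, with varying side constraints, were investigated by Haessler~\cite{Hae79}, Zak~\cite{Zak02}, and Muter and Sezer~\cite{MS18}.
Their work concerns heuristics and row-and-column generation.
The main difficulty is that the intermediate rolls are not part of the input and have to be chosen as well.

For $k=1$, the dependence on $d$ is now well understood.
Goemans and Rothvoss~\cite{GR20} obtained the runtime $|I|^{2^{O(d)}}$.
Koana and Kumabe~\cite{KK26} gave the first fixed-parameter (FPT) algorithm, with runtime $2^{d^{O(d)}}|I|^{O(1)}$.
Jansen, Ohnesorge and Schumacher~\cite{JOS26} improved this to $2^{2^{O(d)}}|I|^{O(1)}$ and extended it to sums of mixed-integer points of explicitly given polytopes, with convex costs.
Jansen, Ohnesorge and Pirotton~\cite{JOP25} proved a matching lower bound.
They stated it under the Exponential Time Hypothesis, but the following weaker assumption suffices, as noted in~\cite{JOS26}.

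\begin{definition}[$\NP\not\subseteq\SUBEXP$]
Some problem in NP lies outside $\SUBEXP:=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$.
\end{definition}

These algorithms use that the possible contents of a bin are the integer points of a given polytope.
This fails from the second stage on, since recognizing the content of a $2$-roll is itself a \textsc{Bin Packing} problem.
We know of no earlier treatment of the resulting question, even for $k=2$:
\begin{quote}
Is \MCS{} tractable when there are few item types, and what does each additional stage cost?
\end{quote}

\subsection{Our Contribution}
We answer both parts.
Let $\exp_0(x):=x$ and $\exp_{j+1}(x):=2^{\exp_j(x)}$.
First, the problem is FPT in $d+k$.

\begin{theorem}\label{thm:alg}
\MCS{} can be solved deterministically in time $\exp_{k+1}(O(d))\cdot|I|^{O(1)}$.
The hidden constants depend neither on $d$ nor on $k$.
\end{theorem}

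Second, each stage costs exactly one exponential.
For example, the optimal dependence on $d$ for two stages is triple-exponential.

\begin{theorem}\label{thm:fixed}
Fix $k\ge1$.
Unless $\NP\subseteq\SUBEXP$, the problem with $k$ stages cannot be solved in time $|I|^{\exp_k(o(d))}$.
In particular, it cannot be solved in time $\exp_{k+1}(o(d))\cdot|I|^{O(1)}$.
\end{theorem}

Third, the theorem of Goemans and Rothvoss does not extend to an unbounded number of stages, unless $\mathrm P=\NP$.
We call a function \emph{elementary} if it is bounded by $\exp_h$ for some fixed $h$.

\begin{theorem}\label{thm:const}
\MCS{} is NP-hard with at most $49$ item types.
Unless $\mathrm P=\NP$, this case cannot be solved in time $f(k)\cdot|I|^{O(1)}$ for any elementary $f$.
\end{theorem}

Non-elementary lower bounds of this form are known from model checking, through the work of Frick and Grohe~\cite{FG04}.
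Ours hold for a special case that lies in NP: jobs are to be assigned to the leaves of an explicitly given forest, subject to one load limit per level.
They also hold without knife limits (Lemma~\ref{lem:knives}).
We now outline the proofs.

\paragraph{The reduction.}
We replace $d$ item types by $O(\log d)$ new ones and add a new first stage, in which every roll imitates a batch of old items of one type.
The old sizes are stored as digits of one large coefficient of an integer linear program (ILP).
Kratsch~\cite{Kra13} used large coefficients as storage for ILPs with few variables and constraints.
We retrieve an entry with logarithmically many Euclidean divisions, a technique from~\cite{JOP25}.
As in~\cite{JOP25,JPT25}, aggregated item sizes then force each bin to hold a solution of the ILP.
The new point is that the retrieved number becomes the width of the roll, up to a constant, while the total multiplicities do not depend on the solution.
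The step can therefore be repeated.

\paragraph{The algorithm.}
We describe the contents of $j$-rolls by integer points of polytopes whose dimension grows by one exponential per stage.
For this we use the residue classes of~\cite{KK26}, with the guessing of active classes from~\cite{JOS26}.
The polytopes of each stage are built from the integer hulls of the previous ones.
If each stage called the previous one through the ellipsoid method, the exponent of $|I|$ would grow with $k$.

To avoid this, we consider algorithms that see the objective only through sign tests.
We prove that if polylogarithmically many tests suffice to optimize over a polytope of fixed dimension, then the same holds for its integer hull (Lemma~\ref{lem:hull}).
The proof combines Megiddo's parametric search~\cite{Meg79} with Lenstra's branching~\cite{Len83}.
Nesting then increases only the exponent of $\log|I|$.

\section{Preliminaries}
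We write $[n]:=\{1,\dots,n\}$ and $[n]_0:=\{0,\dots,n-1\}$.
Logarithms are binary.
The \emph{length} of a rational object is its binary encoding length, and $\|A\|_\infty$ is the largest absolute value of an entry of $A$.
Polytopes are rational and may be empty or lower-dimensional.
The integer hull of $P\subseteq\RR^n$ is $P_I:=\conv(P\cap\ZZ^n)$.
We reduce from the following NP-complete problem.

\begin{definition}[\textsc{Subset Sum}]
Given positive integers $\alpha_0,\dots,\alpha_{N-1}$ and $T\le\sum_i\alpha_i$, decide whether $\sum_{i\in S}\alpha_i=T$ for some $S\subseteq[N]_0$.
\end{definition}

A \emph{solution} of an integer system $Ax=b$ always means a non-negative integer solution.
The system is \emph{positive} if all coefficients and the right-hand side of its first equation are positive.
The next lemma is a variant of the aggregation in~\cite{JOP25,JPT25} that leaves one variable visible in the load of a bin.

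\begin{lemma}[Aggregation]\label{lem:agg}
Let $Ax=b$ be a positive system with $r$ equations and $d$ variables, one of which is $x_\sigma$.
Let $R\in\ZZ_{>0}$ and $a\in\ZZ_{\ge0}^d$ satisfy $Aa=Rb$, and put $M:=(\|A\|_\infty+1)(\|a\|_1+1)+\|b\|_\infty$.
In polynomial time one can compute $s\in\ZZ_{>0}^d$ and $B,\Omega\in\ZZ_{>0}$, with all numbers at most $M^{r+2}$, such that the following holds.
Whenever $x^1,\dots,x^R\in\ZZ_{\ge0}^d$ sum to $a$,
\[
s^\top x^v\le B\ \text{ for all }v
\quad\Longleftrightarrow\quad
Ax^v=b\ \text{ for all }v,
\]
and in this case $s^\top x^v=\Omega+x^v_\sigma$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:agg}.
\end{proof}

We use Lenstra's method in two forms.

\begin{lemma}[{\cite{Len83}; see \cite[Theorem~18.7]{Sch86}}]\label{lem:flat}
Given a full-dimensional rational simplex $\Delta\subseteq\RR^n$, one can find in polynomial time a point of $\Delta\cap\ZZ^n$ or a vector $u\in\ZZ^n\setminus\{0\}$ with $|u^\top(x-y)|\le2^{O(n^2)}$ for all $x,y\in\Delta$.
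\end{lemma}

\begin{lemma}[\cite{Len83,GLS88}]\label{lem:oracle}
Let a polytope $P\subseteq\RR^n$ be given by a number $\varphi$ and an oracle.
On input $c\in\QQ^n$, the oracle returns a maximizer of $c^\top x$ over $P$ of length at most $\varphi$, or reports that $P$ is empty.
Then one can decide deterministically whether $P\cap\ZZ^n\neq\emptyset$, using $2^{n^{O(1)}}\varphi^{O(1)}$ time and oracle calls.
\end{lemma}

Appendix~\ref{app:oracle} verifies the stated dependence on $n$.

\section{Reduction from \textsc{Subset Sum} to \MCS}
A \emph{tree instance} is an instance in which all trims are zero and $\kappa_1=\|a\|_1+1$, so that the first knife limit has no effect.
Empty rolls then have width zero, and we can add them until all other knife limits and the bound $m$ are attained.

A tree instance thus describes a fixed forest.
It has $m$ roots on level $k$, and every node on level $j\ge2$ has $\kappa_j$ children.
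We call the $R:=m\kappa_2\cdots\kappa_k$ nodes on level $1$ the \emph{bins}.
The task is to distribute the items among the bins so that every node on level $j$ has \emph{load} at most $B_j$, where the load is the total size of the items below it.
If the forest is written out, this problem is in NP, as one can list the content of every bin.

\subsection{Construction of the ILP}
We need a small system that selects an entry of a table and multiplies it by a variable $y$.

\begin{lemma}\label{lem:lookup}
Let $D=2^h$ with $h\ge1$.
Let $Y\ge1$ and $\alpha_i,\beta_i\ge0$, for $i\in[D]_0$, be integers below $2^\ell$.
In polynomial time one can compute a positive system $Ax=b$ with $7h+7$ variables and $4h+4$ equations, and integer vectors $p_i,q_i$ for $i\in[D]_0$, such that:
\begin{enumerate}
\item The solutions are exactly the vectors $p_i+yq_i$ with $i\in[D]_0$ and $y\in\{0,\dots,Y\}$.
\item In the solution $p_i+yq_i$, two designated variables $\sigma$ and $\tau$ have the values $y\alpha_i$ and $y\beta_i$.
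\item All entries of $A,b,p_i,q_i$ have $O(D\ell)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
H:=2^{2\ell},\qquad Z:=\sum_{i\in[D]_0}(\alpha_i+H\beta_i)H^{2i},\qquad U:=H^{2D},\qquad Q_j:=H^{2^j}.
\]
For $0\le y\le Y$, the base-$H$ digits of $yZ$ are $y\alpha_0,y\beta_0,y\alpha_1,y\beta_1,\dots$, starting with the lowest.
In particular $yZ<U$.

We use variables $y,\sigma,\tau,w$ and, for each $j\in[h]$, variables $\chi_j,u_j,v_j,r_j$.
With the abbreviations $z_0:=Zy$ and $z_j:=u_j+v_j$, the constraints are
\begin{align}
&z_{j-1}=Q_ju_j+r_j+v_j &&\forall j\in[h],\tag{C1}\\
&u_j\le U\chi_j,\quad r_j\le(Q_j-1)\chi_j,\quad v_j\le U(1-\chi_j)&&\forall j\in[h],\tag{C2}\\
&z_h=H^2w+H\tau+\sigma,\quad \sigma\le H-1,\quad\tau\le H-1.\tag{C3}
\end{align}
Each inequality receives a slack variable.
There are now $7h+5$ variables besides $y$.
Let $\Sigma$ denote their sum and put $W:=(7h+5)U+1$.
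With one last variable $f$, the first equation of the system is
\begin{equation}
Wy+\Sigma+f=WY+W-1.\tag{C0}
\end{equation}
The system is positive and has the stated numbers of variables and equations.

Constraint (C0) forces $y\le Y$, and (C2) forces $\chi_j\in\{0,1\}$.
Fix such values and let $i:=\sum_j2^{j-1}\chi_j$.
If $\chi_j=0$, then $u_j=r_j=0$ and $v_j=z_{j-1}$.
If $\chi_j=1$, then $v_j=0$, and $u_j,r_j$ are the quotient and remainder of $z_{j-1}$ on division by $Q_j$.
These values do satisfy (C2), since $z_{j-1}\le yZ<U$.
It follows that $z_h=\lfloor yZ/H^{2i}\rfloor$.
Hence (C3) has a unique solution, in which $\sigma=y\alpha_i$ and $\tau=y\beta_i$.
Every variable in $\Sigma$ is at most $U$, so (C0) determines a non-negative $f$.
Thus each pair $(i,y)$ yields exactly one solution.

For fixed $i$, each of $u_j,v_j,r_j,w,\sigma,\tau$ is zero or a fixed block of consecutive digits of $yZ$.
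It therefore equals $y$ times its value for $y=1$.
The slack variables and $f$ are affine functions of the other variables.
So the solution is $p_i+yq_i$, where $p_i$ and $p_i+q_i$ are the solutions for $y=0$ and $y=1$.
All numbers involved have $O(D\ell)$ bits.
\end{proof}

\subsection{Constructing the Cutting Stock Instances}
We start with one stage.
A reduction to polynomially many \textsc{Bin Packing} instances with logarithmically many item types appears in~\cite{JOP25}.
Lemma~\ref{lem:lookup} gives a short many-one version.

\begin{lemma}\label{lem:base}
A \textsc{Subset Sum} instance with $N\ge2$ numbers can be transformed in polynomial time into an equivalent tree instance with one stage, $O(\log N)$ item types and fewer than $4N$ bins.
\end{lemma}
\begin{proof}
Let $D$ be the power of two with $2N\le D<4N$.
Put $\alpha_i:=0$ for $N\le i<D$, and $G:=\sum_i\alpha_i$.
By adding zeros, any subset with sum $T$ can be extended to exactly $D/2$ indices.

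Apply Lemma~\ref{lem:lookup} with $Y:=1$ and $\beta_i:=(D+1)^i$.
Add five variables $\chi,\sigma',\sigma'',\eta',\eta''$ and the equations
\[
\sigma=\sigma'+\sigma'',\qquad \sigma'+\eta'-G\chi=0,\qquad \sigma''+\eta''+G\chi=G.
\]
Every old solution has exactly two extensions, one for each $\chi\in\{0,1\}$, and both satisfy $\sigma'=\chi\sigma$.
To make the system positive again, add the second new equation and twice the third to (C0).
Call the result $Ax=b$.

Let $a$ equal $\sum_i(p_i+q_i)$ on the old variables.
On $(\chi,\sigma',\sigma'',\eta',\eta'')$, let it equal
\[
\bigl(D/2,\ T,\ G-T,\ GD/2-T,\ GD/2-G+T\bigr).
\]
Then $a\ge0$ and $Aa=Db$.
Lemma~\ref{lem:agg} with $R=D$ provides the sizes and the capacity $B_1$, and we set $m:=D$.
The feasible packings are exactly the ways of writing $a$ as a sum of $D$ solutions.

``$\Rightarrow$'': Let $S$ be a set of $D/2$ indices with sum $T$.
Put the solution $p_i+q_i$ into bin $i$, extended by $\chi=1$ if $i\in S$ and by $\chi=0$ otherwise.
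These vectors sum to $a$.

``$\Leftarrow$'': Let bin $v$ hold an extension of $p_{i_v}+y_vq_{i_v}$.
The variable $\tau$ gives $\sum_vy_v(D+1)^{i_v}=\sum_i(D+1)^i$.
There are only $D$ bins, so no carries occur in base $D+1$.
Thus every index occurs in exactly one bin, and there $y_v=1$.
The variable $\sigma'$ now shows that the indices with $\chi=1$ form a subset with sum $T$.
\end{proof}

The following self-reduction is the main step.

\begin{lemma}\label{lem:compress}
Consider a tree instance with $k$ stages, $d\ge2$ item types and $R$ bins, in which $R$ and all input numbers have at most $\ell$ bits.
In polynomial time one can compute an equivalent tree instance with $k+1$ stages, $7\lceil\log d\rceil+7$ item types and fewer than $2dR$ bins, whose numbers have $O(d^3\ell)$ bits.
\end{lemma}
\begin{proof}
Let $h:=\lceil\log d\rceil$ and $D:=2^h$.
Add types of size $1$ and multiplicity $0$ until there are $D$ types, and index them by $[D]_0$.
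Apply Lemma~\ref{lem:lookup} with
\[
Y:=\max\{1,\|a\|_\infty\},\qquad \alpha_i:=s_i,\qquad \beta_i:=V^i,\quad\text{where }V:=RDY+1.
\]
The new item types are the variables of this system, with multiplicities
\[
a':=\sum_{i\in[D]_0}(Rp_i+a_iq_i).
\]
This is a sum of $RD$ solutions: for each $i$, take $p_i+a_iq_i$ once and $p_i$ exactly $R-1$ times.
Hence $a'\ge0$ and $Aa'=RD\,b$.
Lemma~\ref{lem:agg}, applied with $RD$ bins and the variable $\sigma$, provides sizes $s'$, a capacity $B'_1$ and an offset $\Omega$.

The new forest is obtained by attaching $D$ new bins below every old bin.
That is, $m':=m$, $\kappa'_2:=D$, and $\kappa'_{j+1}:=\kappa_j$ for $j\ge2$.
An old node on level $j$ has $D\kappa_2\cdots\kappa_j$ new bins below it, and we set
\[
B'_{j+1}:=B_j+\Omega\cdot D\kappa_2\cdots\kappa_j\qquad\forall j\in[k].
\]

``$\Rightarrow$'': Take a feasible old packing.
If an old bin contains $x_i$ items of type $i$, give its $i$-th child the content $p_i+x_iq_i$.
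These contents sum to $a'$.
By Lemma~\ref{lem:agg}, they respect $B'_1$, and the $i$-th child has load $\Omega+x_is_i$.
So the load of every old node grows by $\Omega$ for each new bin below it, exactly as its capacity does.

``$\Leftarrow$'': Take a feasible new packing.
By Lemma~\ref{lem:agg}, each new bin $v$ holds a solution $p_{i_v}+y_vq_{i_v}$ and has load $\Omega+y_vs_{i_v}$.
Put $y_v$ old items of type $i_v$ into the parent of $v$.
Loads and capacities are related as before, so all old capacities are respected.
The variable $\tau$ gives
\[
\sum_{i\in[D]_0}\Bigl(\sum_{v:\,i_v=i}y_v\Bigr)V^i=\sum_{i\in[D]_0}a_iV^i .
\]
All coefficients on both sides are at most $RDY<V$.
Therefore exactly $a_i$ items of type $i$ have been packed.

Finally, the $\beta_i$ have $O(D(\ell+h))$ bits.
The entries of $A$, $b$ and $a'$ thus have $O(D^2(\ell+h))$ bits.
Aggregating $O(h)$ equations yields numbers with $O(hD^2(\ell+h))=O(d^3\ell)$ bits.
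\end{proof}

Trims can take over the role of the knife limits.

\begin{lemma}\label{lem:knives}
Every instance produced by Lemma~\ref{lem:base} or~\ref{lem:compress} can be transformed in polynomial time into an equivalent instance with the same items, the same number of stages, and no knife limits.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:knives}.
\end{proof}

\subsection{Putting It All Together}
\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:const}]
Take a \textsc{Subset Sum} instance of length $n$.
Let $I_1$ be the instance from Lemma~\ref{lem:base}, and obtain $I_{j+1}$ from $I_j$ by Lemma~\ref{lem:compress}.
Then $I_j$ has $j$ stages.
Let $d_j$ be its number of item types.

Put $\lambda_0:=n$ and $\lambda_{j+1}:=\max\{1,\log\lambda_j\}$.
Choose an absolute constant $C\ge64$ with $d_1\le C\lambda_1$.
By induction $d_j\le C\lambda_j$ for all $j$, because
\[
d_{j+1}\le7\log(C\lambda_j)+14\le(7\log C+21)\lambda_{j+1}\le C\lambda_{j+1}.
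\]
In particular, each step multiplies the number of bins and the length of the numbers by at most $(\log n)^{O(1)}$.
For $j\le\log^*n+O(1)$, the product of these factors is $n^{o(1)}$.
So $I_j$ is computed in polynomial time and has polynomially many bins.

For Theorem~\ref{thm:fixed}, fix $k$ and $0<\varepsilon<1$.
For large $n$ and $2\le j\le k$ we have $2^{\varepsilon\lambda_j}=\lambda_{j-1}^\varepsilon\le\varepsilon\lambda_{j-1}$.
Hence $\exp_k(\varepsilon\lambda_k)\le2^{\varepsilon\lambda_1}=n^\varepsilon$.
Since $d_k\le C\lambda_k$, an algorithm with runtime $|I|^{\exp_k(o(d))}$ decides $I_k$ in time $2^{n^{o(1)}}$.
This implies $\NP\subseteq\SUBEXP$.

For Theorem~\ref{thm:const}, note that $d_j\le C$ for $j=\log^*n$.
Moreover, $7\lceil\log d\rceil+7<d$ whenever $d>49$.
Thus $I_k$ has at most $49$ item types for some $k\le\log^*n+C$, which proves NP-hardness.
If $f$ is elementary, then $f(k)\le n$ for this $k$ and all large $n$.
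An algorithm with runtime $f(k)|I|^{O(1)}$ would therefore solve \textsc{Subset Sum} in polynomial time.
\end{proof}

\section{An FPT Algorithm for \MCS}
Throughout this section, $L:=\max\{|I|,4\}$ and $\Lambda:=\lceil\log L\rceil\ge2$.
We let the exponent of $\Lambda$ grow from stage to stage and keep the exponent of $L$ fixed.

\subsection{Optimizing a Hidden Objective}
A \emph{probing algorithm} is a deterministic algorithm with a hidden input $c\in\RR^n$.
Its only access to $c$ is by \emph{probes}: it submits $p\in\QQ^n$ and learns the sign of $p^\top c$, which is $-1$, $0$ or $1$.

By a \emph{basic operation} we mean one of the following:
\begin{itemize}
\item an arithmetic operation on rational matrices, or solving a linear system;
\item the algorithm of Lemma~\ref{lem:flat};
\item writing the integer points of a rational hyperplane, if there are any, as $z_0+V\ZZ^{n-1}$.
\end{itemize}
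There is an absolute constant $\gamma$ such that, on data of length $S$ in dimension $n$, a basic operation takes time $O(S^\gamma)$ and has output of length $n^{O(1)}S$.
For Lemma~\ref{lem:flat}, the length bound follows from the bound on the width and Cramer's rule.
For hyperplanes, one uses $n-1$ extended gcd computations.

\begin{definition}
Data are \emph{$\rho$-short} if their length is at most $\Lambda^\rho L$.
A probing algorithm has \emph{grade} $\rho\ge1$ if, for every real hidden input,
it makes at most $\Lambda^\rho$ probes,
each probe and the output are $\rho$-short,
and it runs in time $\Lambda^\rho L^\gamma$.

An \emph{optimizer} for a polytope $P\subseteq\RR^n$ is a probing algorithm that returns a rational point maximizing $c^\top x$ over $P$, or reports that $P$ is empty.
\end{definition}

If $P$ has an optimizer of grade $\rho$, then its vertices are $\rho$-short, as each is the only maximizer for some $c$.
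A probing algorithm can call another one on the hidden input $Mc$ for a known matrix $M$, by replacing each probe $p$ by $M^\top p$.

We use the following accounting rule for $\rho\ge n$.
Suppose that an algorithm performs $\Lambda^{O(\rho)}$ basic operations and probes on $O(\rho)$-short data, and $\Lambda^{O(\rho)}$ calls to algorithms of grade $O(\rho)$ with $O(\rho)$-short matrices $M$.
Then it has grade $O(\rho)$, because $(\Lambda^{O(\rho)}L)^\gamma=\Lambda^{O(\rho)}L^\gamma$.
All constructions below are uniform, and all hidden constants are absolute.

We first put Megiddo's technique~\cite{Meg79} into a form that requires no monotonicity.

\begin{lemma}[Parametric search]\label{lem:param}
Let $\mathcal A$ be a probing algorithm of grade $\rho\ge n$ with hidden input $(c,\mu)\in\RR^n\times\RR$, which marks its output as \emph{low} or \emph{high}.
There is a probing algorithm of grade $O(\rho)$ with hidden input $c$ that returns, for some $-\infty\le\mu^-<\mu^+\le\infty$:
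\begin{enumerate}
\item an output that $\mathcal A$ produces for every $\mu\in(\mu^-,\mu^+)$;
\item if $\mu^-$ is finite, the output of $\mathcal A$ at $\mu^-$, which is low;
\item if $\mu^+$ is finite, the output of $\mathcal A$ at $\mu^+$, which is high.
\end{enumerate}
\end{lemma}
\begin{proof}
We run $\mathcal A$ for all $\mu$ in an open interval at once, starting with $\RR$.
Finite endpoints are stored as rational linear forms in $c$.

Suppose that $\mathcal A$ asks for the sign of $p^\top c+\pi\mu$.
If $\pi=0$, one probe answers this.
Otherwise, two probes compare the root $\mu_0:=-p^\top c/\pi$ with the endpoints.
If $\mu_0$ lies inside the interval, we run a separate copy of $\mathcal A$ on $(c,\mu_0)$, which is a known linear image of $c$.
We set $\mu^-:=\mu_0$ if its output is low, and $\mu^+:=\mu_0$ otherwise.
Now the root is outside the open interval.
The requested sign is thus constant on the interval and known, and the main run continues.

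The interval only shrinks and stays non-empty.
So all answers are valid on the final interval, which gives the first item.
The other two hold by construction.
There are at most $\Lambda^\rho+1$ runs of $\mathcal A$, so the grade is $O(\rho)$.
\end{proof}

A side constraint can now be handled by searching for its Lagrange multiplier, in the manner of Norton, Plotkin and Tardos~\cite{NPT92}.

\begin{lemma}\label{lem:slice}
Let $P\subseteq\RR^n$ have an optimizer of grade $\rho\ge n$, and let $(u,b)$ be $\rho$-short.
Then $\{x\in P:u^\top x=b\}$ and $\{x\in P:u^\top x\le b\}$ have optimizers of grade $O(\rho)$.
\end{lemma}
\begin{proof}
One call detects whether $P$ is empty, so assume it is not.
Let $\mathcal A$ optimize $c+\mu u$ over $P$.
Its output $x$ is low if $u^\top x\le b$, and high otherwise.
Lemma~\ref{lem:param} gives a point $x$ that is optimal for all $\mu\in(\mu^-,\mu^+)$, and by continuity also at finite endpoints.
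It also gives the outputs $x^-$ and $x^+$ at these endpoints.

A point of the hyperplane that maximizes some $c+\mu u$ over $P$ maximizes $c$ over the section.
So if $u^\top x=b$, we return $x$.
Suppose that $u^\top x>b$.
If $\mu^-=-\infty$, then $x$ minimizes $u$ over $P$, and the section is empty.
Otherwise both $x$ and $x^-$ maximize $c+\mu^-u$, and $u^\top x^-\le b$.
We return the point where the segment between them meets the hyperplane.
The case $u^\top x<b$ is symmetric.

For the halfspace, first maximize $c$ over $P$.
If the result satisfies the inequality, return it.
If not, then by convexity it suffices to optimize over the section.
\end{proof}

\subsection{Passing to the Integer Hull}
We look for an objective value $\theta$ at which the cap
\[
K(\theta):=\{x\in P:c^\top x\ge\theta\}
\]
becomes flat.
For explicit objectives, this strategy appears in Eisenbrand's algorithm~\cite{Eis03}.
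We approximate the cap by optimizing in successive orthogonal directions, as Betke and Henk~\cite{BH93} do for volumes.
Each extent is needed only up to a factor of two.
We can therefore search for its binary exponent, which takes logarithmically many steps in the length of the numbers.

\begin{lemma}\label{lem:cap}
Let $P\subseteq\RR^n$, $n\ge1$, have an optimizer of grade $\rho\ge n$.
There is a probing algorithm of grade $2^{O(n)}\rho$ with hidden input $(c,\theta)$ that returns a point of $K(\theta)\cap\ZZ^n$ or a list of at most $2^{O(n^2)}$ rational hyperplanes covering $K(\theta)\cap\ZZ^n$.
\end{lemma}
\begin{proof}
Write $K:=K(\theta)$.
Compute a maximizer $x_0$ of $c$ over $P$.
If $P$ is empty or a probe shows $c^\top x_0<\theta$, return the empty list.
Otherwise $x_0\in K$.
We construct vectors $v_1,\dots,v_n$ with $x_0+v_i\in K$ in $n$ rounds.

In round $i$, choose $u_i\in\ZZ^n\setminus\{0\}$ orthogonal to $v_1,\dots,v_{i-1}$.
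Say that $K$ \emph{reaches} $\delta>0$ if some $x\in K$ satisfies $|u_i^\top(x-x_0)|=\delta$.
By convexity, $K$ then reaches all smaller positive values.
For rational $\delta$ we can test this and find such an $x$.
To do so, we maximize $c$ over the two sections of $P$ given by $u_i^\top(x-x_0)=\pm\delta$, using Lemma~\ref{lem:slice}, and compare the results with $\theta$.

If $K$ does not reach $1$, we return the at most two hyperplanes $u_i^\top x=b$ with $b\in\ZZ$ and $|b-u_i^\top x_0|<1$.
Otherwise we find, by binary search on $e$, the largest integer $e\ge0$ such that $K$ reaches $2^e$.
Let $x_0+v_i$ be the point found for $2^e$.
Then
\begin{equation}\label{eq:extent}
|u_i^\top(x-x_0)|\le2\,|u_i^\top v_i|\qquad\forall x\in K.
\end{equation}

Suppose that all rounds are completed.
Since $u_i^\top v_i\ne0$ and $u_i^\top v_j=0$ for $j<i$, the $v_i$ form a basis.
Write a point $x\in K$ as $x_0+\sum_j\xi_jv_j$.
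Then $u_i^\top(x-x_0)=\sum_{j\ge i}\xi_ju_i^\top v_j$.
Applying~\eqref{eq:extent} to $x$ and to the points $x_0+v_j$ gives
$|\xi_i|\le2+2\sum_{j>i}|\xi_j|$.
By downward induction, $\sum_j|\xi_j|\le3^n-1$.

Now apply Lemma~\ref{lem:flat} to the simplex $\conv\{x_0,x_0+v_1,\dots,x_0+v_n\}\subseteq K$.
If it finds an integer point, return it.
Otherwise it finds $u\in\ZZ^n\setminus\{0\}$ with $|u^\top v_j|\le2^{O(n^2)}$ for all $j$.
Then $|u^\top(x-x_0)|\le3^n2^{O(n^2)}$ on $K$.
We return the hyperplanes $u^\top x=b$ for all integers $b$ in the corresponding range.

It remains to bound the grade.
Suppose that the data at the start of a round are $\rho'$-short, where $\rho'\ge\rho$.
Then $u_i$ is $O(\rho')$-short.
The vertices of $P$ are $\rho$-short, so the search can be restricted to $e\le\Lambda^{O(\rho')}L$.
All numbers $2^e$ tested are thus $O(\rho')$-short.
The number of tests is $O(\rho'\log\Lambda+\log L)\le\Lambda^{O(\rho')}$.
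Hence the round has grade $O(\rho')$, and $v_i$ is $O(\rho')$-short.
After $n$ rounds we arrive at $2^{O(n)}\rho$, which also covers the final list.
\end{proof}

\begin{lemma}\label{lem:hull}
If $P\subseteq\RR^n$, $n\ge1$, has an optimizer of grade $\rho\ge n$, then $P_I$ has an optimizer of grade $2^{O(n^2)}\rho$.
\end{lemma}
\begin{proof}
We find an optimal integer point by recursion on $n$, where dimension $0$ is trivial.
Apply Lemma~\ref{lem:param} to the algorithm of Lemma~\ref{lem:cap}, with points marked low and lists marked high.
This yields an interval $(\theta^-,\theta^+)$ and up to three outputs.
We claim that if $P\cap\ZZ^n\ne\emptyset$, then some optimal integer point is among the returned points or lies on a returned hyperplane.

\emph{Case 1: The output on the open interval is a point $z$.}
Then $c^\top z\ge\theta$ for all $\theta$ in the interval.
So $\theta^+$ is finite and $c^\top z\ge\theta^+$.
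Every optimal integer point therefore lies in $K(\theta^+)$ and is covered by the list returned for $\theta^+$.

\emph{Case 2: The output on the open interval is a list.}
This list covers all integer points of $P$ with $c^\top x>\theta^-$.
If the optimal value exceeds $\theta^-$, the claim follows.
Otherwise $\theta^-$ is finite, and the point returned for $\theta^-$ is optimal.

Now consider a returned hyperplane that contains integer points, and write these as $z_0+V\ZZ^{n-1}$.
Let $P':=\{w\in\RR^{n-1}:z_0+Vw\in P\}$, and let $V^+$ be a rational left inverse of $V$.
To maximize $c'$ over $P'$, we maximize $(V^+)^\top c'$ over the section of $P$ by Lemma~\ref{lem:slice}, and map the result $x$ to $V^+(x-z_0)$.
Thus $P'$ has an optimizer of grade $2^{O(n)}\rho$.
Recursively, we maximize $V^\top c$ over its integer points and map the result back.
Finally, we compare all candidates by probes.
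If there is no candidate, $P_I$ is empty.

There are $2^{O(n^2)}$ recursive calls.
So the resulting grade $g(n,\rho)$ satisfies $g(n,\rho)=O(\rho'+g(n-1,\rho'))$ for some $\rho'=2^{O(n)}\rho$.
This gives $g(n,\rho)=2^{O(n^2)}\rho$.
\end{proof}

\subsection{Describing the Rolls}
The \emph{profile} of a roll is the vector $(x,w)\in\ZZ^d\times\ZZ$ consisting of its item counts and its width.
We represent sets of profiles as follows.

\begin{definition}
A \emph{cell} is a pair $(P,F)$ of a polytope $P\subseteq\RR^n$ and an affine map $F\colon\RR^n\to\RR^{d+1}$ with integer coefficients.
For $\rho\ge D\ge d$, a \emph{$(D,\rho)$-description} of $S\subseteq\ZZ^{d+1}$ is a list of at most $2^D$ cells such that $S$ is the union of the sets $F(P\cap\ZZ^n)$.
In each cell, $n\le D$, the map $F$ is $\rho$-short, and $P$ is given by an optimizer of grade $\rho$.
\end{definition}

Let $S^{\le N}$ be the set of sums of at most $N$ elements of $S$, with repetition.
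The decomposition in the next proof follows~\cite{KK26,JOS26}, with a different modulus.
The parity argument is due to Eisenbrand and Shmonin~\cite{ES06}.

\begin{lemma}\label{lem:sum}
From a $(D,\rho)$-description of $S$ and an integer $1\le N\le2^L$, one can construct a $(D',\rho')$-description of $S^{\le N}$ with $D'=16^D$ and $\rho'=2^{O(D^2)}\rho$.
This takes time $2^{D'}\Lambda^{\rho'}L^\gamma$.
\end{lemma}
\begin{proof}
Put $q:=D!$.
For a cell $(P,F)$ in $\RR^n$ and a residue $r\in[q]_0^n$, define
\begin{align*}
P_r&:=\{u\in\RR^n:r+qu\in P\},\\
C_r&:=\conv\bigl(\{0\}\cup\{(N,Nu):u\in P_r\cap\ZZ^n\}\bigr),\\
G_r(\lambda,y)&:=\lambda F(r)+q\,(F(y)-F(0)).
\end{align*}
The polytope $C_r$ consists of the origin and all $(\lambda,y)$ with $0<\lambda\le N$ and $y/\lambda\in(P_r)_I$.
The map $G_r$ is linear, and $G_r(\lambda,\lambda u)=\lambda F(r+qu)$.

Create $2^D$ \emph{slots} for each old cell.
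Every assignment of residues to the slots defines one new cell.
Its polytope is the product of the polytopes $C_r$ over all slots, with the constraint that the $\lambda$-coordinates sum to at most $N$.
Its map is the sum of the maps $G_r$.
There are at most $4^D$ slots.
So the dimension is at most $4^D(D+1)\le D'$, and the number of new cells is at most $(q^D)^{4^D}\le2^{D^34^D}\le2^{D'}$.

\emph{Every element of $S^{\le N}$ is represented.}
Write each summand as $F(z)$ for an integer point $z$ of some old cell.
Within each cell, keep the number and the sum of these points fixed, and choose them so as to minimize $\sum\|z\|_2^2$.
Since $F$ is affine, the sum of their images does not change.
No two distinct points are congruent modulo $2$, since replacing both by their midpoint would decrease $\sum\|z\|_2^2$.
So at most $2^D$ distinct points are used, and each can get its own slot.
If $z=r+qu$ is used $\lambda$ times, its slot receives the residue $r$ and the point $(\lambda,\lambda u)\in C_r$.
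Unused slots receive any residue and the origin.

\emph{Only elements of $S^{\le N}$ are represented.}
It suffices to show that $G_r(\lambda,y)$ is a sum of $\lambda$ elements of $S$ for each integer point $(\lambda,y)\in C_r$.
This is clear for $\lambda=0$.
Otherwise, Carath\'eodory's theorem gives $u_0,\dots,u_n\in P_r\cap\ZZ^n$ and $\mu_i\ge0$ with $(\lambda,y)=\sum_i\mu_i(1,u_i)$.
The remainder
\[
(\lambda',y'):=\sum_i(\mu_i-\lfloor\mu_i\rfloor)(1,u_i)
\]
is integral, and $0\le\lambda'\le n\le D$.
We take $\lfloor\mu_i\rfloor$ copies of $F(r+qu_i)$ for each $i$.
If $\lambda'=0$, we are done.
If not, then $\lambda'$ divides $q$.
Thus $z:=r+qy'/\lambda'$ is integral, and it lies in $P$ by convexity.
Adding $\lambda'$ copies of $F(z)$ gives the required sum.

\emph{Optimizers.}
Translating and scaling gives an optimizer for $P_r$.
By Lemma~\ref{lem:hull}, $(P_r)_I$ has an optimizer of grade $2^{O(D^2)}\rho$.
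To maximize $(c_0,c)$ over $C_r$, we compute a maximizer $u$ of $c$ over $(P_r)_I$.
We return $(N,Nu)$ if $u$ exists and $c_0+c^\top u>0$, and the origin otherwise.
Over a product, we optimize each factor separately.
Lemma~\ref{lem:slice} adds the remaining inequality.
The grade stays $2^{O(D^2)}\rho$.
A new cell is specified by its residues, its map and references to the old cells, which gives the time bound.
\end{proof}

\subsection{Bounding the Runtime}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $k=1$, the problem is high-multiplicity vector bin packing with two resources, width and number of items.
This is solvable deterministically in time $2^{2^{O(d)}}|I|^{O(1)}$ by~\cite[Corollary~20]{JOS26}.
Assume from now on that $k\ge2$.

Let $S_j$ be the set of profiles of all $j$-rolls, given an unlimited supply of items.
The set $S_1$ is described by the single cell
\[
P=\{x\in\RR_{\ge0}^d:\|x\|_1\le\kappa_1,\ t_1+s^\top x\le B_1\},\qquad F(x)=(x,\ t_1+s^\top x).
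\]
We can optimize over a simplex by comparing its vertices, so $P$ has an optimizer of grade $\rho_1=O(d)$ by Lemma~\ref{lem:slice}.
Furthermore,
\[
S_{j+1}=\bigl\{(x,w)\in(0,t_{j+1})+S_j^{\le\kappa_{j+1}}:w\le B_{j+1}\bigr\}.
\]
To describe this set, apply Lemma~\ref{lem:sum}, translate each map, and add the width bound to each polytope by Lemma~\ref{lem:slice}.
We obtain $(D_j,\rho_j)$-descriptions of the sets $S_j$, where
\[
D_1=d,\qquad D_{j+1}=16^{D_j},\qquad\rho_{j+1}=2^{O(D_j^2)}\rho_j .
\]

The instance is feasible exactly if $S_k^{\le m}$ contains a vector $(a,w)$ for some $w$.
Apply Lemma~\ref{lem:sum} once more.
By $d$ applications of Lemma~\ref{lem:slice}, add to each cell the equations stating that the first $d$ coordinates of its map equal $a$.
This gives at most $2^{D_{k+1}}$ polytopes of dimension at most $D_{k+1}$, and the instance is feasible exactly if one of them contains an integer point.
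Since $\sum_{j\le k}D_j^2\le2D_k^2$, their optimizers have an integer grade $\rho=2^{O(D_k^2)}$.

For an explicit rational objective, probes are answered by arithmetic.
So we can test each polytope by Lemma~\ref{lem:oracle} with $\varphi=\Lambda^\rho L$.
The exponential series gives $\Lambda^\rho\le\rho!\,\mathrm e^\Lambda\le3\rho^\rho L^2$.
The total runtime is therefore
\[
2^{D_{k+1}^{O(1)}}\cdot(\Lambda^\rho L)^{O(1)}\le\exp_2(CD_k^2)\cdot L^{O(1)}
\]
for an absolute constant $C\ge1$.

Let $C':=8+\log C$.
Then $C'D_{j+1}=C'2^{4D_j}\le2^{C'D_j}$, so $C'D_j\le\exp_{j-1}(C'd)$ by induction.
Consequently,
\[
CD_k^2=C\,2^{8D_{k-1}}\le2^{C'D_{k-1}}\le\exp_{k-1}(C'd),
\]
and the runtime is at most $\exp_{k+1}(C'd)\cdot|I|^{O(1)}$.
\end{proof}

\section{Conclusion}
One-dimensional \MCS{} is FPT in $d+k$.
Unless $\NP\subseteq\SUBEXP$, the best possible dependence on $d$ is a tower of exactly $k+1$ exponentials.

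We did not optimize the constant $49$, and we do not know the smallest number of item types for which the problem is NP-hard.
Our reduction also needs multiplicities written in binary.
It remains open whether an elementary parameter dependence is possible when the items are listed one by one.

Lemmas~\ref{lem:slice} and~\ref{lem:hull} make no reference to packing.
They may be useful for other problems in which integer hulls and linear side constraints alternate.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:agg}}\label{app:agg}
Let $A_1,\dots,A_r$ be the rows of $A$.
Define $s$, $\Omega$ and $B$ by
\[
s^\top x:=x_\sigma+\sum_{i=1}^rM^{r+1-i}A_ix,\qquad
\Omega:=\sum_{i=1}^rM^{r+1-i}b_i,\qquad B:=\Omega+M-1.
\]
All entries of $A$ and $b$ have absolute value below $M$, and those of the first equation are positive.
So $\Omega$ and all sizes are at least $M^r-(M-1)(M^{r-1}+\dots+M)=M>0$.
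All of these numbers, and $B$, are at most $M^{r+2}$.

For an integer vector $0\le x\le a$, put $g(x):=\sum_iM^{r-i}(A_ix-b_i)$.
Then $s^\top x=\Omega+Mg(x)+x_\sigma$ with $0\le x_\sigma<M$.
Hence $s^\top x\le B$ exactly if $g(x)\le0$.

If $x^1,\dots,x^R$ sum to $a$, then $\sum_vg(x^v)=0$, because $Aa=Rb$.
Thus all bins respect $B$ exactly if $g(x^v)=0$ for all $v$.

Finally, $g(x)=0$ is equivalent to $Ax=b$.
Indeed, if $g(x)=0$, then the last non-zero term $A_ix-b_i$ would have to be divisible by $M$, although its absolute value is below $M$.
\qed

\subsection{The Dependence on the Dimension in Lemma~\ref{lem:oracle}}\label{app:oracle}
The vertices of $P$ have length at most $\varphi$.
For polytopes with such a bound, optimization and separation are equivalent in oracle-polynomial time~\cite[Chapter~6]{GLS88}.
A separation oracle for $P$ gives one for its intersection with any rational affine subspace.
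So we can find an optimal vertex of any such section in oracle-polynomial time, directly from the oracle for $P$.

Run the procedure of Lemma~\ref{lem:cap} with $c=0$ and $\theta=0$, so that $K=P$, and solve all linear programs in this way.
If it returns a list, recurse on the hyperplanes as in Lemma~\ref{lem:hull}.
Every polytope that occurs is a section of $P$ in suitable coordinates.

The recursion has $2^{O(n^3)}$ nodes.
Along one branch there are $O(n^2)$ rounds and coordinate changes, each of which multiplies the length of the data by $n^{O(1)}$.
All data thus have length $2^{n^{O(1)}}\varphi$, and the bound follows.
\qed

\subsection{Proof of Lemma~\ref{lem:knives}}\label{app:knives}
The items do not fit into fewer than $R$ bins of capacity $B_1$.
Otherwise we could add an empty bin, and Lemma~\ref{lem:agg} would make $x=0$ a solution of a positive system.

Let $n_1:=1$ and $n_j:=1+\kappa_jn_{j-1}$, and let $\ell_j:=\kappa_2\cdots\kappa_j$.
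The subtree of the forest rooted at a node on level $j$ has $n_j$ nodes, of which $\ell_j$ are bins.
Call a $j$-roll of this shape \emph{complete}.
Give every stage the trim $t:=1+\max_jB_j$, replace $B_j$ by $B_j+tn_j$, and drop the knife limits.
On complete rolls, the new constraints are equivalent to the old ones.
It remains to show that every new solution consists of $m$ complete rolls.

Consider a $j$-roll that comprises $\nu$ rolls of stages $1,\dots,j$, including itself.
Its width is at least $t\nu$, so $\nu\le n_j$.
We claim that it contains at most $\nu\ell_j/n_j$ many $1$-rolls, with equality only if it is complete.
This is clear for $j=1$.
For $j\ge2$, induction bounds their number by
\[
(\nu-1)\frac{\ell_{j-1}}{n_{j-1}}\le\nu\Bigl(1-\frac1{n_j}\Bigr)\frac{\ell_{j-1}}{n_{j-1}}=\frac{\nu\ell_j}{n_j}.
\]
Equality requires that $\nu=n_j$ and that all parts are complete, in which case there are exactly $\kappa_j$ parts.

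So a $k$-roll contains at most $\ell_k$ many $1$-rolls, and only a complete one attains this number.
At least $R=m\ell_k$ are needed, so there are $m$ many $k$-rolls and all of them are complete.
\qed

\end{document}
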